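# Model-independent study of the Σ(1830) and Σ(1430) in the ψ(3686) → p̄K\*(892)Σ⁺ and ψ(3686) → p̄KΣ\*(1385) reactions

Claude

*Autonomous unpublished manuscript*

## Abstract

The near-threshold enhancements seen by BESIII in $\psi(3686)\to\bar pK^{*0}\Sigma^+$ and $\psi(3686)\to\bar pK^+\Sigma^{*0}$ have been attributed to a $\Sigma(1830)$ with $J^P=3/2^-$ and to the $\Sigma(1430)$, on the basis of three-parameter fits. We show that the fitted amplitudes violate two-body unitarity, and replace them with the general unitary ones. The enhancements alone then fix neither the spin of the first state nor the real part of the $\bar KN$ scattering length $a_1$ behind the second. We construct observables that do, without a model for the production or for the coupled channels. In the first decay, a combination of angular coefficients equals 0 for spin 1/2, 1 for $S$-wave spin 3/2, and 2 for the published amplitude. All five $S$-wave amplitudes follow generically in closed form, without antiproton polarimetry. In the second decay, the complex $a_1$ is given exactly by the threshold slope of one weighted spectrum of the charge mode $\bar pK^0\Sigma^{*+}$. In the observed mode it follows, up to isospin and range corrections, from the $\bar K^0n$ cusp combined with kaonic hydrogen. The work is analytic, and no data are refitted.

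## I. Introduction

Two candidates for negative-parity $\Sigma$ states lie at meson–baryon thresholds, and a basic property of each is unsettled.

The $\Sigma(1430)$ emerges from chiral coupled-channel dynamics at the $\bar KN$ threshold [1]. Its character depends on the isovector scattering length $a_1$. In the convention $f(0)=a_1$, a nearby pole is quasibound for ${\rm Re}\,a_1<0$ and virtual for ${\rm Re}\,a_1>0$. Belle observed the corresponding $\Lambda\pi^\pm$ structures but could not tell a resonance from a cusp [2]. Its extraction of $a_1$ neglects the decay form factor, whose effect it put at about 0.5 fm. Chiral fits give $a_1\simeq0.57+0.73i$ fm, with sizable errors [3]. The new kaonic hydrogen and deuterium measurements [4,5] also constrain $a_1$, but through a three-body calculation [6].

The $\Sigma(1830)$ was found near the $\bar K^*N$ threshold in Ref. [7]. The interaction used there is spin independent, so the structure appears with both $J^P=1/2^-$ and $3/2^-$.

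BESIII has now observed $\psi'\to\bar pK^{*0}\Sigma^+$ and $\psi'\to\bar pK^+\Sigma^{*0}$, with $3734\pm103$ and $4473\pm173$ events [8]. Here $\psi'\equiv\psi(3686)$, $K^*\equiv K^*(892)$ and $\Sigma^*\equiv\Sigma^*(1385)$. Lyu, Sobrinho, Duan and Oset [9] fitted the mass distributions with three production parameters per decay, obtaining $\chi^2/{\rm d.o.f.}=4.38$ and $2.20$. They assigned the $\bar pK^{*0}$ enhancement to a $3/2^-$ $\Sigma(1830)$ and the $\bar pK^+$ one to the $\Sigma(1430)$. The efficiency model of BESIII uses instead the $1/2^+$ $\Sigma(1880)$ in the first decay.

In the present work we remove the assumptions of Ref. [9] on SU(3) weights, vertex structure and interaction kernel, and show how the spin and $a_1$ can be measured without them. We build on several known ideas:

- The threshold form of production amplitudes is standard [10,11], and so is the sign ambiguity of ${\rm Re}\,a$ in a spectrum [12].
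- Spin tests that do not depend on the production go back to Byers and Fenster [13]. Joint angular distributions in charmonium decays are developed in Ref. [14].
- $S$–$P$ interference has served to measure phases in $K_{e4}$ decay [15] and in $\eta\,{}^3{\rm He}$ production [16].
- Cusps have been used to determine scattering lengths [17]. The $\bar K^0n$ cusp has been seen in femtoscopy [18], and isospin-split cusps are analyzed in Ref. [19].

To our knowledge, the results in Eqs. (12)–(17), (22) and (31) are new.

Section II contains the derivations for the two decays. Section III gives their numerical consequences and limitations, and Sec. IV concludes.

## II. Formalism

Let $W$ and $\vec k$ be the invariant mass and relative momentum of the meson–antibaryon pair. We label its states by their meson–baryon conjugates. The $z$ axis is the direction of the pair in the $\psi'$ frame, and the axes are carried to the other rest frames by pure boosts.

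We treat $K^*$ and $\Sigma^*$ as isobars, and assume that no other singularity coincides with the pair threshold. A function is called *regular* if it is analytic in $W$ at that threshold, so that it is a power series in $k^2$.

The only nonregular part of the $S$-wave loop function is proportional to $ik$. Everything else, including all other channels, can be collected into a regular kernel $a(W)$ and a regular source $P(W)$, both complex. The scattering and production amplitudes then obey $f=a+ikaf$ and $F=P+ikaF$, so that [10,11]

$$f=\frac{a}{1-ika},\qquad F=\frac{P}{1-ika}.\tag{1}$$

Each spin amplitude has its own $P$, which we leave arbitrary. For the $K^*$, Eq. (1) refers to the narrow-width limit. A finite width smears $ik$ but does not alter the production weights.

The $S$-wave amplitudes of Ref. [9] have the form

$$F=\beta_0+\sum_i\beta_iG_it_{i1},\qquad t=(1-VG)^{-1}V,\tag{2}$$

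where channel 1 is the observed one.

If $\beta_0=\beta_1$, then $F$ is the first component of $(1-VG)^{-1}\beta$. By Cramer's rule, $F$ and $t_{11}$ have the same denominator. Their numerators do not contain $G_1$, which appears only in the replaced column. Hence $F/t_{11}$ is regular, as Eq. (1) requires.

If $\beta_0\ne\beta_1$, then $(1-ika)F$ acquires the term $-ika(\beta_0-\beta_1)$. This is odd in $k$ and cannot be absorbed in any source. For $a\neq0$, unitarity therefore holds if and only if

$$\beta_0=\beta_1.\tag{3}$$

To find $\beta_0$ we need the $S$-wave part of a tree-level momentum. A member of the pair with energy $E^*$ in the pair frame has, after averaging over $\hat k$, the momentum $-(E^*/W)\vec p_Y$ in the $\psi'$ frame, where $Y$ is the recoiling hyperon.

### A. The $\psi'\to\bar pK^*(892)\Sigma^+$ decay

The amplitude of Ref. [9] is

$$t=\left(B_t\frac{\vec\sigma\cdot\vec p_{\bar p}}{2m_p}-t_2\frac{\vec\sigma\cdot\vec p_\Sigma}{2m_\Sigma}\right)\vec\epsilon\cdot\vec\epsilon\,',\qquad t_2=B_t+B\,G_1t_{11}+\dots,\tag{4}$$

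with $B$ and $B_t$ fitted independently. At threshold, Eq. (3) requires

$$B=B_t\left(1+\frac{m_\Sigma}{m_p+m_{K^*}}\right).\tag{5}$$

We now write the general amplitude. An $S$-wave pair has $J=1/2$ or $3/2$, and parity requires an odd orbital momentum $L$ relative to the $\Sigma^+$. There are two couplings for $J=1/2$ (channel spin 0 or 1, $L=1$). There are three for $J=3/2$ (channel spin 1 with $L=1$, and channel spin 2 with $L=1,3$).

With $\vec u$ and $\vec\epsilon$ the $\psi'$ and $K^*$ polarizations, these five couplings can be arranged as

$$t=\sum_{ij}u_i\epsilon_j^*H_{ij}\,\chi_\Sigma^\dagger\sigma_z\sigma_i\sigma_j\chi_{\bar p},\qquad H=\begin{pmatrix}h_1&h_2&h_3\\h_2&h_1&h_3\\h_4&h_4&h_5\end{pmatrix}.\tag{6}$$

The five structures are independent, invariant under rotations about $z$, and odd in the pair direction. They therefore form a basis. No nonrelativistic approximation is made for the recoil.

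The projector on $J=1/2$ is $\sigma_j\sigma_{j'}/3$, and it replaces each row of $H$ by its mean. Thus:

- pure $J=1/2$ means $h_1=h_2=h_3$ and $h_4=h_5$;
- pure $J=3/2$ means $h_1+h_2+h_3=2h_4+h_5=0$.

Define $n_a=|h_a|^2$ and $I_{ab}={\rm Im}(h_ah_b^*)$. The total and spin-1/2 intensities are

$$N=2(n_1+n_2+n_3+n_4)+n_5,\qquad N_{1/2}=\tfrac23|h_1+h_2+h_3|^2+\tfrac13|2h_4+h_5|^2.\tag{7}$$

Both spins obey Eq. (1), so any pair spectrum produced by one can be produced by the other. The $S$ wave of Eq. (4) has $h_1=h_5$ and $h_2=h_3=h_4=0$. It is a coherent mixture with $N_{1/2}=N/3$, and so cannot select $J^P=3/2^-$.

The spin information is in the decays $K^*\to K\pi$ and $\Sigma^+\to p\pi^0$. The first replaces $\vec\epsilon^{\,*}$ by the kaon direction $\vec q$ in the $K^*$ frame. We choose the $x$ axis so that $\vec q=(q_x,0,q_z)$. For real $\vec u$, the spin matrix in Eq. (6) is $\sigma_z(X_0+i\vec X\cdot\vec\sigma)$, with

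$$X_0=h_1q_xu_x+h_5q_zu_z,\qquad \vec X=(h_3q_zu_y,\ h_4q_xu_z-h_3q_zu_x,\ -h_2q_xu_y).\tag{8}$$

The second decay supplies the factor $1+\alpha_\Sigma\vec\sigma\cdot\hat p$, where $\hat p$ is the proton direction and $\alpha_\Sigma\simeq-0.98$.

Summing over the antiproton spin gives the distribution $U+2\alpha_\Sigma\,\vec r\cdot\vec\Pi$, with $\vec r=(-\hat p_x,-\hat p_y,\hat p_z)$. Here $U=|X_0|^2+|\vec X|^2$ and $\vec\Pi={\rm Im}(X_0\vec X^*)+\frac i2\vec X\times\vec X^*$. Explicitly,

$$\begin{aligned}
U={}&q_x^2(n_1u_x^2+n_2u_y^2+n_4u_z^2)+q_z^2\,[n_3(u_x^2+u_y^2)+n_5u_z^2]\\
&+2q_xq_zu_xu_z\,{\rm Re}(h_1h_5^*-h_3h_4^*),\\
\Pi_x={}&q_xq_zu_xu_y(I_{13}+I_{23})-u_yu_z(q_x^2I_{24}+q_z^2I_{35}),\\
\Pi_y={}&q_xq_z(I_{23}u_y^2-I_{13}u_x^2-I_{45}u_z^2)+u_xu_z(q_x^2I_{14}+q_z^2I_{35}),\\
\Pi_z={}&-q_x^2u_xu_yI_{12}+q_xq_zu_yu_z(I_{25}-I_{34}).
\end{aligned}\tag{9}$$

For unpolarized beams along the unit vector $\vec e$, one replaces $u_iu_j$ by $\delta_{ij}-e_ie_j$. No coefficient is lost in this step, because the weight $E_{ij}=2\delta_{ij}-5e_ie_j$ inverts it:

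$$\int\frac{d\Omega_e}{4\pi}\,E_{ij}\,(\delta_{kl}-e_ke_l)=\tfrac13(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).\tag{10}$$

The functions $q_x^2$, $q_xq_z$, $q_z^2$ are linearly independent, and so are $1$, $r_x$, $r_y$, $r_z$. All fourteen coefficients in Eq. (9) are therefore measurable.

From them we form

$$\begin{aligned}
D^2&=2\left[(n_1-n_2)^2+(n_2-n_3)^2+(n_3-n_1)^2\right]+\tfrac43(I_{12}+I_{23}+I_{31})^2,\\
\mathcal S&=\frac{2\,(D+|n_5-n_4|)}{N},\qquad D\ge0 .
\end{aligned}\tag{11}$$

At each $W$, and for arbitrary production amplitudes,

$$\boxed{\ \mathcal S=0\ \text{ for } J=\tfrac12,\qquad \mathcal S=1\ \text{ for an $S$-wave pair with } J=\tfrac32.\ }\tag{12}$$

For $J=3/2$, the numbers $h_1,h_2,h_3$ close a triangle of area $\Delta$ in the complex plane, so $I_{12}=I_{23}=I_{31}=\pm2\Delta$. Heron's formula reads $16\Delta^2=2\sum_{a<b}n_an_b-\sum_an_a^2$, with $a,b\le3$. It gives

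$$D^2=4\sum_an_a^2-4\sum_{a<b}n_an_b+48\Delta^2=(n_1+n_2+n_3)^2 .$$

Also $n_5=4n_4$, so $2|n_5-n_4|=2n_4+n_5$. The numerator of $\mathcal S$ thus equals $N$.

For $J=1/2$ the result holds for either parity and any orbital wave. After integration over $\hat k$, the traceless part of $q_jq_{j'}$ multiplies a rank-2 operator, which vanishes between spin-1/2 states. The distribution is then independent of $\vec q$. By Eq. (9), this forces $n_1=n_2=n_3$, $n_4=n_5$ and $I_{12}=I_{13}=I_{23}=0$, which proves Eq. (12).

A mixture of the two $S$-wave spins can also be resolved. Any three complex numbers satisfy

$$I_{ab}\,h_c=I_{ac}\,h_b-I_{bc}\,h_a.\tag{13}$$

Suppose that $I_{12}I_{13}I_{23}\ne0$, which can be checked on the data. The squared modulus of Eq. (13) for $(a,b,c)=(1,2,3)$ gives

$$h_1h_2^*=\frac{I_{23}^2n_1+I_{13}^2n_2-I_{12}^2n_3}{2I_{13}I_{23}}+iI_{12}.\tag{14}$$

Choosing $h_1=\sqrt{n_1}$ fixes $h_2$. Equation (13) for $(1,2,3)$ and $(1,2,4)$ then gives $h_3$ and $h_4$. Now $I_{34}$ is known, so the measured $I_{25}-I_{34}$ gives $I_{25}$. Finally, Eq. (13) for $(2,3,5)$ gives $h_5$.

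All five amplitudes are thus determined up to a common phase, with no discrete ambiguity, and Eq. (7) yields the two spin spectra separately. If $I_{12}I_{13}I_{23}=0$, the triangle inequality applied to Eq. (7) still bounds $N_{1/2}$ in terms of the measured moduli.

For small samples there is a simpler test, based on the Legendre polynomial $P_2(\vec e\cdot\vec q)=\frac1{10}-\frac3{10}E_{ij}q_iq_j$. The solid-angle averages of $q_x^4$, $q_x^2q_z^2$ and $q_z^4$ are $8/15$, $2/15$ and $3/15$. Equations (9) and (10) then give the event average

$$\langle P_2\rangle=\frac1{10}-\frac{3Q}{50N},\qquad Q=8n_1+3n_5+4\,{\rm Re}(h_1h_5^*)+2|h_3-h_4|^2.\tag{15}$$

For $J=3/2$ we eliminate $h_2$ and $h_5$. In the variables $(h_1,h_3,h_4)$, the forms $Q$ and $N$ have the matrices

$$\mathsf Q=\begin{pmatrix}8&0&-4\\0&2&-2\\-4&-2&14\end{pmatrix},\qquad \mathsf N=\begin{pmatrix}4&2&0\\2&4&0\\0&0&6\end{pmatrix}.\tag{16}$$

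Since $\det(\mathsf Q-y\mathsf N)=-72(y-\frac13)(y-2)(y-\frac{10}3)$, we obtain the sharp bounds

$$-\tfrac1{10}\le\langle P_2\rangle\le\tfrac2{25}\qquad(S\text{ wave},\ J=\tfrac32).\tag{17}$$

They are linear in the event distribution, so they survive integration over $W$.

### B. The $\psi'\to\bar pK\Sigma^*(1385)$ decays

The amplitude of Ref. [9] is now $(\vec S^\dagger\times\vec v)\cdot\vec\epsilon$, with $\vec v=(\tilde C+\tilde A\,G_1t_{11}+\dots)\,\vec p_{\Sigma^*}+\tilde B\,\vec p_K$. At threshold, Eq. (3) requires

$$\tilde A=\tilde C-\frac{m_K}{m_K+m_p}\,\tilde B.\tag{18}$$

For the general analysis we start with the charge mode $\psi'\to\bar pK^0\Sigma^{*+}$. Its pair has $I=1$, a single $\bar KN$ threshold and no Coulomb interaction. Let $\lambda$, $m$ and $s$ be the $z$ projections of the $\psi'$, $\Sigma^*$ and $\bar p$ spins. Conservation of $J_z$ gives

$$T_{\lambda ms}(\vec k)=\sum_lk^lF^{\,l}_{\lambda ms}(W)\,Y_{l,\lambda-m-s}(\theta_K,\phi_K).\tag{19}$$

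The $F^0$ obey Eq. (1), with $a=a_1$ at threshold. For $l\ge1$, the $F^l$ are regular up to terms of order $k^{2l+1}$.

The pair spectrum does not constrain ${\rm Re}\,a_1$ unless the source is modeled. For any real length $\xi$, consider the regular functions

$$a'=\frac{a+\xi}{1-k^2a\xi},\qquad P'=\frac{P\sqrt{1+k^2\xi^2}}{1-k^2a\xi}.\tag{20}$$

They satisfy $1-ika'=(1-ika)(1-ik\xi)/(1-k^2a\xi)$, so $|F'|=|F|$ for all real $k$. The elastic $S$-matrix element $(1+ika)/(1-ika)$ changes only by a phase, so unitarity is preserved. Yet $a_1$ has moved to $a_1+\xi$.

The other two mass distributions do not fix the sign of ${\rm Re}\,a_1$ either. Conjugating all the $F^l$ sends $a_1\to-a_1^*$ and leaves every $|T_{\lambda ms}|$, and hence the whole Dalitz plot, unchanged.

The missing phase can be recovered from the chain $\Sigma^*\to\Lambda\pi$, $\Lambda\to p\pi^-$. Let $(\Theta,\Phi)$ be the beam direction and $(\vartheta,\varphi)$ the $\Lambda$ direction in the $\Sigma^*$ frame, with $x=\cos\vartheta$. Let $\theta_p$ be the proton helicity angle and $\alpha_\Lambda$ the $\Lambda$ decay asymmetry. Give each event the weight

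$$w=\sin^2\!\Theta\,\sin\theta_K\,\sin\vartheta\;e^{i(2\Phi-\phi_K-\varphi)}\left[\frac{\cos\theta_p}{\alpha_\Lambda}(5-7x^2)-2x\right].\tag{21}$$

The weighted spectrum then satisfies

$$\boxed{\ \frac{d\Gamma_w}{dW}=\mathcal N\,k^2\left[1+ia_1k+O(k^2)\right],\ }\tag{22}$$

where $\mathcal N$ is a complex constant. If $\mathcal N\ne0$, the slope in $k$ of the phase is ${\rm Re}\,a_1$. The slope of $\ln|k^{-2}d\Gamma_w/dW|$ is $-{\rm Im}\,a_1$.

To derive this, define $\rho^{\lambda\lambda'}_{mm'}=\sum_sT_{\lambda ms}T^*_{\lambda'm's}$. The only element of the $\psi'$ density matrix proportional to $e^{-2i\Phi}$ is the $(+1,-1)$ element, $\frac12\sin^2\Theta\,e^{-2i\Phi}$. The $\Phi$ integration therefore selects $\rho^{+-}$.

The decay chain multiplies $\rho^{+-}_{mm'}$ by

$$e^{i(m-m')\varphi}\sum_{\nu=\pm1/2}(1+2\nu\alpha_\Lambda\cos\theta_p)\,d^{3/2}_{m\nu}(\vartheta)\,d^{3/2}_{m'\nu}(\vartheta).$$

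Denote by $\rho_+$, $\rho_0$ and $\rho_-$ the elements with $(m,m')=(\frac32,\frac12)$, $(\frac12,-\frac12)$ and $(-\frac12,-\frac32)$. The coefficient of $e^{i\varphi}$ is

$$\frac{\sin\vartheta}4\Big\{-2\sqrt3\,x(\rho_+-\rho_-)+\alpha_\Lambda\cos\theta_p\big[(9x^2-1)\rho_0-\sqrt3(3x^2-1)(\rho_++\rho_-)\big]\Big\}.\tag{23}$$

With the measure $(1-x^2)\,dx/2$, the functions $x^2$, $(5-7x^2)(9x^2-1)$ and $(5-7x^2)(3x^2-1)$ integrate to $2/15$, $0$ and $-8/5$. The average of $\cos^2\theta_p$ is $1/3$. Integrating Eq. (23) against the decay-angle factor of $w$ thus leaves only $4\sqrt3\,\rho_+/15$.

In $\rho_+=\sum_sT_{1,3/2,s}\,T^*_{-1,1/2,s}$, the orbital projections of the two factors are $(0,-1)$ for $s=-\frac12$ and $(-1,-2)$ for $s=+\frac12$. An $S$ wave is allowed in the first factor but never in the conjugated one. Since $\sin\theta_Ke^{-i\phi_K}$ connects only waves with $|l-l'|=1$,

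$$\int d\Omega_K\,\sin\theta_K\,e^{-i\phi_K}\rho_+=\sqrt{\tfrac23}\;k\,F^{\,0}_{1,3/2,-1/2}\,F^{\,1\,*}_{-1,1/2,-1/2}+O(k^3).\tag{24}$$

Phase space supplies $k$ times a regular function. The only correction of relative order $k$ comes from the factor $1/(1-ika)$ in $F^0$, which proves Eq. (22).

Production phases enter only $\mathcal N$ at this order. Form factors, the effective range and the higher waves enter only the $O(k^2)$ term. The vertex of Ref. [9] makes both amplitudes in Eq. (24) nonzero, so $\mathcal N\ne0$ in that model.

We turn to the observed mode $\bar pK^+\Sigma^{*0}$. Here the $\bar K^0n$ channel (2) opens 5.2 MeV above $K^-p$ (1). The spectrum is therefore accessible on both sides of a threshold, which evades Eq. (20).

We take the kernel and the source to be isospin symmetric, and keep the mass splitting and the Coulomb force in the loops [11]. The kernel has diagonal elements $\bar a=(a_0+a_1)/2$ and off-diagonal elements $(a_0-a_1)/2$, where $a_0$ is the isoscalar scattering length. The source is $(P,-P)$, and $ik$ becomes ${\rm diag}(z_1,z_2)$. Inverting the $2\times2$ system gives

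$$F_1=P\,\frac{1-a_0z_2}{1-\bar a(z_1+z_2)+a_0a_1z_1z_2},\qquad \frac{d\Gamma}{dW}\propto k_1C^2|F_1|^2,\tag{25}$$

with

$$z_2=ik_2,\qquad z_1=ik_1C^2+2\alpha\mu\left[\ln\frac\mu{k_1}-\gamma_E-{\rm Re}\,\psi(1+i\eta)\right].\tag{26}$$

Here $\mu$ is the $K^-p$ reduced mass, $\eta=\alpha\mu/k_1$, $C^2=2\pi\eta/(1-e^{-2\pi\eta})$, and $\psi$ is the digamma function.

The denominator in Eq. (25) can be written as $(1-\bar az_2)(1-a_pz_1)$ or as $(1-\bar az_1)(1-a_nz_2)$. At the respective thresholds, these forms define the $K^-p$ and $\bar K^0n$ scattering lengths $a_p$ and $a_n$. The constant in Eq. (26) is chosen so that the $1s$ root of $1-a_pz_1$ reproduces the resummed Deser formula [20],

$$\varepsilon_{1s}+\tfrac i2\Gamma_{1s}=\frac{2\alpha^3\mu^2a_p}{1+2\alpha\mu(\ln\alpha-1)\,a_p}.\tag{27}$$

At the upper threshold $z_1$ and $P$ are analytic. Expanding in $z_2$ shows that the $S$-wave spectrum has the cusp

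$$\frac{d\Gamma}{dW}\propto\begin{cases}1-2|k_2|\,{\rm Re}\,c+O(k_2^2)&\text{below},\\[2pt] 1-2k_2\,{\rm Im}\,c+O(k_2^2)&\text{above},\end{cases}\qquad c=a_n-a_0.\tag{28}$$

Its two sides measure the complex number $c$, which is the same for all spin amplitudes.

It remains to obtain $a_1$ from $c$ and $a_p$. Let $-\kappa$ be the value of $z_2$ at the lower threshold and $\zeta$ that of $z_1$ at the upper one. We neglect the variation of $a_0$ and $a_1$ over the 5.2 MeV between them. The two factorizations are then equivalent to

$$\frac2{1+\kappa a_p}=\frac1{1+\kappa a_0}+\frac1{1+\kappa a_1},\qquad \frac2{1-\zeta a_n}=\frac1{1-\zeta a_0}+\frac1{1-\zeta a_1}.\tag{29}$$

The first is solved by one complex parameter $\tau$:

$$1+\kappa a_0=\frac g{1+\tau},\qquad 1+\kappa a_1=\frac g{1-\tau},\qquad g=1+\kappa a_p.\tag{30}$$

Define $b=(\kappa+\zeta)/[\kappa(1-\zeta a_p)]$. Whenever $1+\kappa a=g/(1+y)$, one has $1-\zeta a=(1-\zeta a_p)(1+by)/(1+y)$. Inserting $y=\pm\tau$ in the second relation shows that $a_n$ corresponds to $y=-b\tau^2$. Hence

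$$\boxed{\ c=\frac g\kappa\left(\frac1{1-b\tau^2}-\frac1{1+\tau}\right).\ }\tag{31}$$

This is a cubic equation for $\tau$. Suppose that $\tau\ne\tau'$ give the same $c$, and put $p=\tau\tau'$. Subtracting the two equations gives $b(\tau+\tau')(1+p)+(1+bp)^2=0$, that is,

$$-(\tau+\tau')=\frac1b+\Big(2-\frac1b\Big)p+\frac{(b-1)^2}{b}\,\frac{p^2}{1+p}.\tag{32}$$

We use this below to show that the solution is unique in the relevant domain.

## III. Results and Discussions

We first test the parameters of Ref. [9].

- For the $K^*$ mode, the fitted $B_t=-0.40$ and Eq. (5) require $B=-0.66$. The fitted value is $B=+1.23$.
- For the $\Sigma^*$ mode, the fitted $\tilde B=1.64\times10^{-4}$ and $\tilde C=-5.20\times10^{-4}$ and Eq. (18) require $\tilde A=-5.8\times10^{-4}$. The fitted value is $\tilde A=-10.6\times10^{-4}$.

In both decays the elastic rescattering weight is almost twice as large as unitarity allows, and in the first it has the opposite sign. A unitary version of that model has two free parameters per decay.

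Table I collects the spin predictions. Since $\vec\epsilon\cdot\vec\epsilon\,'$ multiplies all of Eq. (4), that amplitude gives the distribution $1-(\vec e\cdot\vec q)^2$ for any values of its parameters.

**Table I.** Predictions for $\psi'\to\bar pK^{*0}\Sigma^+$.

| Hypothesis | $\mathcal S$ | $\langle P_2\rangle$ |
|---|---|---|
| $J=1/2$, either parity, including $\Sigma(1880)$ | 0 | 0 |
| $J^P=3/2^-$, $S$ wave | 1 | from $-0.10$ to $0.08$ |
| Amplitude of Ref. [9] | 2 | $-0.20$ |

For $\langle P_2\rangle\le0$, the statistical error of this moment is at most $1/\sqrt{5N_{\rm ev}}$. With $N_{\rm ev}=1000$, about a quarter of the BESIII sample, this is $0.014$. Before acceptance and background effects, the amplitude of Ref. [9] would then lie seven standard deviations from every pure $S$-wave spin-3/2 hypothesis, and fourteen from spin 1/2. With more events, Eqs. (13) and (14) would test the spin degeneracy predicted in Ref. [7].

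For the cusp we use the central kaonic hydrogen values $\varepsilon_{1s}=-303$ eV and $\Gamma_{1s}=607$ eV [4]. With physical masses, Eqs. (26) and (27) give

$$\begin{gathered}a_p=(-0.715+0.905i)\ {\rm fm},\qquad \kappa=0.295\ {\rm fm}^{-1},\qquad \zeta=(0.041+0.334i)\ {\rm fm}^{-1},\\ g=0.789+0.267i,\qquad b=0.962+0.705i.\end{gathered}$$

Consider the half-disc ${\rm Re}\,\tau\ge0$, $|\tau|\le0.6$. If it contained two solutions, the left side of Eq. (32) would have a nonpositive real part. But $|p|\le0.36$, so the real part of the right side is at least

$$0.677-1.413\times0.36-0.417\times\frac{0.36^2}{0.64}\simeq0.08>0 .$$

Hence $c$ determines $a_0$ and $a_1$ uniquely in this domain. The domain includes every $a_1$ within 1.1 fm of $(0.5+0.7i)$ fm, since Eq. (30) maps that disc to $|\tau-(0.234-0.114i)|\le0.216$.

**Table II.** Cusp coefficient from Eqs. (30) and (31). Lengths are in fm, and all rows reproduce the same kaonic hydrogen level.

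| Input | $a_1$ | $\tau$ | $a_0$ | $c$ |
|---|---|---|---|---|
| Chiral NLO [3] | $0.57+0.73i$ | $0.306-0.101i$ | $-1.41+0.85i$ | $1.07+0.19i$ |
| Its mirror $-a_1^*$ | $-0.57+0.73i$ | $0.033-0.071i$ | $-0.87+1.05i$ | $0.16-0.16i$ |
| Belle, $\Lambda\pi^+$ [2] | $0.48+1.22i$ | $0.304-0.015i$ | $-1.35+0.72i$ | $0.84+0.46i$ |
| Belle, $\Lambda\pi^-$ [2] | $1.24+0.18i$ | $0.416-0.173i$ | $-1.60+0.86i$ | $1.78+0.16i$ |
| No $I=1$ interaction | $0$ | $0.211-0.267i$ | $-1.44+1.18i$ | $0.95-0.61i$ |

The first two rows of Table II cannot be separated by a single-threshold Dalitz plot, yet their values of ${\rm Re}\,c$ differ by more than a factor of six. The last row shows that a strong cusp survives when $a_1=0$. It is then generated by the isoscalar interaction through the mass splitting, although the source is purely isovector. A sharp threshold feature in this mode is therefore not by itself evidence for the $\Sigma(1430)$.

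The cusp method has three theoretical corrections:

- An isoscalar admixture $\delta$ in the source shifts $c$ by $-\delta(a_1-a_0)/(1+\delta)$, about 0.1 fm for $|\delta|=5\%$.
- An effective range of 0.5 fm changes $1/a_I$ by $0.02\ {\rm fm}^{-1}$ between the two thresholds.
- Doubling the scale in the Coulomb logarithm, at which isospin symmetry is imposed, changes $z_1$ by $0.017\ {\rm fm}^{-1}$.

Equation (22) is free of all three and needs no atomic input, because it gives the physical $\bar K^0p$ scattering length directly. By isospin, the branching fraction of $\bar pK^0\Sigma^{*+}$ is twice that measured for $\bar pK^+\Sigma^{*0}$, namely $(7.9\pm0.6)\times10^{-5}$ including charge conjugates.

Both determinations of $a_1$ need far more events than are now available. Only about $10^{-3}$ of the phase space lies between the two thresholds, and Eq. (22) involves an interference that vanishes at threshold. In the $K^*$ mode, higher waves correct the $S$-wave statements at relative order $k^2$ after integration over $\hat k$. Moreover, $\mathcal S=1$ and the amplitude reconstruction require mass bins in which the ratios of the $h_a$ vary little. Interference with non-$K^*$ and non-$\Sigma^*$ backgrounds is neglected here, as in Ref. [9].

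## IV. Conclusions

We have analyzed $\psi(3686)\to\bar pK^*\Sigma^+$ and $\psi(3686)\to\bar pK\Sigma^*$ near the meson–antibaryon thresholds, with general spin structure and arbitrary regular sources. The amplitudes previously fitted to these decays do not satisfy two-body unitarity. Even with unitary amplitudes, the enhancements alone fix neither the spin of the $\Sigma(1830)$ nor the real part of the isovector $\bar KN$ scattering length.

Both quantities can nevertheless be measured in these reactions. The observable $\mathcal S$ distinguishes the two spins independently of the production, and the five $S$-wave amplitudes can generically be reconstructed in closed form. The complex $a_1$ follows exactly from a threshold slope in the $\bar pK^0\Sigma^{*+}$ mode. It also follows from the $\bar K^0n$ cusp in the observed mode, with the corrections listed in Sec. III.

We have not fitted the data, so we claim neither a lower $\chi^2$ nor measured values of $J$ and $a_1$. The moment $\langle P_2\rangle$ can be evaluated with the events already recorded, and would provide a first test of the proposed $\Sigma(1830)$ amplitude.
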